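# Geometric T-duality: a short proof via the fibrewise join

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf proved that geometric T-duality implies the Buscher rules, topological T-duality, T-duality with H-flux, and the differential T-duality of Kahle–Valentino. We give a short proof of this theorem and of its converse, avoiding the classification by higher Buscher rules and non-abelian cohomology. We also show that the Poincaré condition in the definition of geometric T-duality holds automatically.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Geometric T-duality · 4 Differential T-duality

## 1 Introduction

T-duality compares string backgrounds that have a torus symmetry. Over a smooth manifold $X$, such a *geometric T-background* has three constituents:

- a principal $\mathbb T^n$-bundle $E\to X$,
- a $\mathbb T^n$-invariant Riemannian metric $g$ on $E$, and
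- a bundle gerbe $\mathcal G$ with connection on $E$, whose curvature $H$ is the H-flux.

For trivial bundles and gerbes, the duality is given by Buscher's formulas [Bu87, GPR94]. In general topology it was first studied with part of the data left out. Bouwknegt–Evslin–Mathai kept the H-flux [BEM04]. Bunke–Rumpf–Schick kept the gerbe without its connection [BS05, BRS06]. Kahle–Valentino kept connections but no metrics, and encoded the duality as a trivialization of a cup product in differential cohomology [KV14].

Waldorf introduced a relation between complete backgrounds, called *geometric T-duality correspondence* [Wa24]; we recall it in Definition 3.1. His main theorem is the following.

**Theorem 1.1.** *Let $\mathcal D$ be a geometric T-duality correspondence between $(E,g,\mathcal G)$ and $(\hat E,\hat g,\hat{\mathcal G})$.*

1. *Near each point of $X$ there are trivializations of $E$ and $\hat E$, and trivializations $\mathcal G\cong\mathcal I_B$ and $\hat{\mathcal G}\cong\mathcal I_{\hat B}$, in which $(g,B)$ and $(\hat g,\hat B)$ obey the Buscher rules.*
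2. *Without its connection, $\mathcal D$ is a topological T-duality correspondence.*
3. *$(E,H)$ and $(\hat E,\hat H)$ are T-dual as backgrounds with H-flux.*
4. *$\mathcal D$ makes $E$ and $\hat E$, with their Kaluza–Klein connections, into a differential T-duality pair, canonically up to equivalence.*

Parts (1), (2) and (3) are Propositions 3.5, 3.6 and 3.9. The substantial part is (4). We prove it in its strong form and for all $n$: up to equivalence, differential T-duality pairs are in bijection with correspondences in which only the Kaluza–Klein connections of the metrics are retained (Proposition 4.4).

We also prove Waldorf's converse theorem.

**Theorem 1.2.**

- (a) *If $(g,B)$ and $(\hat g,\hat B)$ obey the Buscher rules on $X\times\mathbb T^n$, then $(X\times\mathbb T^n,g,\mathcal I_B)$ and $(X\times\mathbb T^n,\hat g,\mathcal I_{\hat B})$ are in geometric T-duality correspondence.*
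- (b) *A topological T-duality correspondence becomes a geometric one for suitable metrics and connections.*
- (c) *Every differential T-duality correspondence, and every differential T-duality pair, comes from a geometric T-duality correspondence.*
- (d) *A topological T-duality correspondence lifts to a differential one, and hence to a differential T-duality pair, with arbitrarily prescribed connections on $E$ and $\hat E$.*

Part (a) is in Proposition 3.5. The other parts follow from Propositions 3.8 and 4.4 together with Remark 3.2.

In [Wa24, §5–6], both the comparison with pairs and the lifting of topological correspondences pass through a chain of classifications. Correspondences are identified with twelve-component cocycles subject to nine conditions. These are identified with the adjusted differential cohomology of a Lie 2-group [KS22], which is compared with pairs and with the classification in [NW20]. The recent generalization [GST26] also works with cocycles for higher groups. We neither use nor reprove these classifications. Three observations take their place.

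- **The Poincaré condition is redundant** once connections are present (Proposition 3.3). To our knowledge this is new. The argument resembles the seesaw principle for abelian varieties. Its first step, restriction along a section, appears in [DS21, §3], where it is attributed to Schneider.
- **Lifting is then a problem about one 2-form**, and the classical averaging argument for compact groups solves it (Lemma 3.7). Baraglia earlier used gerbe connections to pass from topological T-duality to identities between curvature forms [Ba15, §4].
- **The Kahle–Valentino construction is invertible**, because the join $\mathbb T^n*\mathbb T^n$ is 2-connected (Proposition 4.3). The construction is that of [KV14, §2.2–2.3], which builds on an idea of Freed. The fibrewise join entered topological T-duality in [BS05] for $n=1$ and in the work of Dove–Schick [DS21] in general. Our contribution is to apply it to flat differential cochains.

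## 2 Preliminaries

This section fixes notation and lists the standard facts that we use. None of them concerns T-duality. We put $\mathbb T=\mathbb R/\mathbb Z$. Products of $\mathbb R^n$-valued quantities include the standard inner product, and pullbacks along evident projections are not written.

### 2.1 Bundle gerbes with connection

Our conventions are those of [Mu96, Wa07]. The trivial gerbe with curving $B\in\Omega^2(M)$ is denoted by $\mathcal I_B$, and $\mathcal G\otimes\mathcal I_B$ is $\mathcal G$ with $B$ added to its curving.

**(G1)** The curvature of a gerbe with connection is closed, has integral periods, and is invariant under connection-preserving isomorphisms. Over a contractible manifold, every gerbe with connection is isomorphic to some $\mathcal I_B$.

**(G2)** Connection-preserving isomorphisms $\mathcal I_B\to\mathcal I_{B'}$ form a groupoid equivalent to that of $\mathbb T$-bundles with connection of curvature $B'-B$. Composition becomes the tensor product. The same holds without connections.

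**(G3)** Every gerbe admits a connection. If $\mathcal G$ and $\mathcal G'$ have connections, every isomorphism of the underlying gerbes admits a connection that makes it a connection-preserving isomorphism $\mathcal G\to\mathcal G'\otimes\mathcal I_\sigma$, for some $\sigma\in\Omega^2(M)$. Adding $\alpha\in\Omega^1(M)$ to this connection replaces $\sigma$ by $\sigma+d\alpha$.

We recall why isomorphisms admit connections. An isomorphism consists of a $\mathbb T$-bundle $Q$ over a surjective submersion $W\to M$ and a bundle isomorphism $\chi$ over $W^{[2]}$. For any connection on $Q$, the failure of $\chi$ to preserve connections is a $\delta$-closed 1-form. Murray's complex $\Omega^q(M)\to\Omega^q(W)\to\Omega^q(W^{[2]})\to\cdots$ is exact, so a change of connection removes this failure. Then $\mathrm{curv}(Q)$ minus the difference of the curvings descends to $M$, and this is $\sigma$.

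### 2.2 Torus bundles and split forms

An invariant metric $g$ on a principal $\mathbb T^n$-bundle $E\to X$ is the same as a triple $(\omega,g',h)$. Here $\omega$ is the *Kaluza–Klein connection*, whose horizontal spaces are orthogonal to the fibres. The metric $g'$ on $X$ and the family $h$ of inner products on $\mathbb R^n$ are the horizontal and vertical parts of $g$.

Let $(E,\omega)$ and $(\hat E,\hat\omega)$ be principal $\mathbb T^n$-bundles with connections of curvatures $F$ and $\hat F$. We put
$$Z:=E\times_X\hat E,\qquad \rho:=\hat\omega\wedge\omega\in\Omega^2(Z).$$
We call a form on $Z$ *split* if it is the sum of a form pulled back from $E$ and a form pulled back from $\hat E$.

**Lemma 2.1.** *If a form on $E$ and a form on $\hat E$ agree on $Z$, then both are pullbacks of the same form on $X$.*

*Proof.* The common pullback is invariant and horizontal for each of the two torus actions on $Z$, so it is basic. ∎

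The *Poincaré bundle* $\mathcal P$ is a $\mathbb T$-bundle with connection over $\mathbb T^n\times\mathbb T^n$. We only need to know that its curvature is $\Omega=\hat\theta\wedge\theta$, where $\theta$ and $\hat\theta$ are the Maurer–Cartan forms of the two factors.

In trivializations over $U\subset X$ we have $\omega=A+\theta$ and $\hat\omega=\hat A+\hat\theta$, with $A,\hat A\in\Omega^1(U,\mathbb R^n)$. Therefore
$$\rho-\Omega=\hat A\wedge\theta-A\wedge\hat\theta-A\wedge\hat A, \tag{2.1}$$
and this form is split.

### 2.3 Differential cochains

This subsection is needed only in Section 4. We use the complex of Hopkins–Singer [HS05], with Čech cochains in place of singular ones.

By a *good cover* of $M$ we mean a surjective local diffeomorphism $Y\to M$ all of whose fibre powers have contractible components. Its Čech–de Rham algebra is $\bigoplus_{p,q}\Omega^q(Y^{[p+1]})$, with differential $D=\delta+(-1)^pd$ and the usual product [BT82]. It contains the forms on $M$ and the integral Čech cochains as subalgebras.

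Let $C^k(M)$ be the group of triples $x=(m,\alpha,\phi)$, where $m$ is an integral Čech $k$-cochain, $\alpha$ is a Čech–de Rham cochain of total degree $k-1$, and $\phi\in\Omega^k(M)$. Put
$$\partial x:=(\delta m,\ \phi-m-D\alpha,\ d\phi),\qquad xx':=(mm',\ \alpha\phi'+(-1)^km\alpha',\ \phi\wedge\phi').$$
Then $\partial^2=0$ and $\partial(xx')=(\partial x)x'+(-1)^kx\,\partial x'$. The cocycles are the Deligne cocycles, and their product is the Deligne cup product [Br93, §1.5].

We call $\mathrm{curv}(x):=\phi$ the *curvature* of $x$, and we call $x$ *flat* if $\phi=0$. The flat cochains form a subcomplex $C_0(M)$, which is an ideal. We write
$$x\equiv x'\quad\text{if } x'-x=\partial v\text{ for a flat }v,\qquad\text{and}\qquad\underline\phi:=(0,0,\phi).$$

**(C1)** *$C_0(M)$ is linked to the shifted singular cochain complex $S^{\bullet-1}(M;\mathbb T)$ by quasi-isomorphisms that are natural in $Y\to M$.*

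Indeed, by the Poincaré lemma we may pass to the subcomplex in which $\alpha$ is a locally constant real Čech cochain. The map $(m,\alpha,0)\mapsto\alpha\bmod\mathbb Z$ takes this subcomplex onto the shifted Čech complex with constant coefficients $\mathbb T$, with acyclic kernel. The Čech–singular double complex gives the last link; see [BT82, §15], and [DI04, §4] for maps with local sections.

**(C2)** *Reduction of functions modulo $\mathbb Z$ gives the usual description of gerbes by local data:*

- *a cocycle $G\in C^3(M)$ defines a gerbe with connection of curvature $\mathrm{curv}(G)$, and $\partial\underline B$ defines $\mathcal I_B$;*
- *a flat $v$ with $\partial v=G'-G$ defines a connection-preserving isomorphism $G\to G'$.*

*Every gerbe with connection arises in this way up to isomorphism. Every connection-preserving isomorphism $G\to G'$ arises in this way up to 2-isomorphism, and $v,v'$ define 2-isomorphic ones exactly when $v\equiv v'$. The description respects pullback along maps of good covers, and turns sums into tensor products and compositions.*

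See [MS00, Wa07] for local data. The statement holds for any good cover: gerbes and their morphisms satisfy descent along $Y\to M$ [NS11], and over the fibre powers of $Y$ all gerbes and bundles are trivializable and all $\mathbb T$-valued functions lift to $\mathbb R$.

## 3 Geometric T-duality

In this section we recall the definitions of [Wa24], remove the Poincaré condition from them, and prove all statements that do not involve pairs.

### 3.1 Basic definitions

**Definition 3.1.** A *correspondence* over $X$ consists of principal $\mathbb T^n$-bundles with connection $(E,\omega)$ and $(\hat E,\hat\omega)$, gerbes with connection $\mathcal G$ on $E$ and $\hat{\mathcal G}$ on $\hat E$, and a connection-preserving isomorphism
$$\mathcal D:\mathcal G\to\hat{\mathcal G}\otimes\mathcal I_\rho\quad\text{over }Z.$$
It is a *differential T-duality correspondence* if it satisfies the Poincaré condition:

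**(P)** Each point of $X$ has a neighbourhood $U$ with trivializations of $E|_U$ and $\hat E|_U$, and connection-preserving isomorphisms $\mathcal T:\mathcal G\to\mathcal I_B$ and $\hat{\mathcal T}:\hat{\mathcal G}\to\mathcal I_{\hat B}$ over $U\times\mathbb T^n$, such that the bundle with connection $P$ assigned by (G2) to
$$(\hat{\mathcal T}\otimes\mathrm{id})\circ\mathcal D\circ\mathcal T^{-1}:\ \mathcal I_B\to\mathcal I_{\hat B+\rho}$$
is isomorphic to $\mathcal P$ over $U\times\mathbb T^{2n}$.

A *geometric T-duality correspondence* is a differential one together with invariant metrics $g=(\omega,g',h)$ and $\hat g=(\hat\omega,\hat g',\hat h)$ such that

**(M)** $\hat g'=g'$ and $\hat h=h^{-1}$.

A *topological T-duality correspondence* is an isomorphism $\mathcal D:\mathcal G\to\hat{\mathcal G}$ over $Z$ that satisfies (P), with all connections and forms omitted.

An *equivalence* of correspondences consists of bundle isomorphisms $f:E\to E'$ and $\hat f:\hat E\to\hat E'$, gerbe isomorphisms $\mathcal A:\mathcal G\to f^*\mathcal G'$ and $\hat{\mathcal A}:\hat{\mathcal G}\to\hat f^*\hat{\mathcal G}'$, and a 2-isomorphism
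$$(\hat{\mathcal A}\otimes\mathrm{id})\circ\mathcal D\cong(f\times\hat f)^*\mathcal D'\circ\mathcal A,$$
all of them connection-preserving.

**Remark 3.2.** Every differential T-duality correspondence underlies a geometric one. Choose any $g'$ and $h$, and use the metrics $(\omega,g',h)$ and $(\hat\omega,g',h^{-1})$.

### 3.2 The Poincaré condition

**Proposition 3.3.** *Every correspondence satisfies* (P).

*Proof.* Let $U$ be contractible, and trivialize $E$ and $\hat E$ over $U$. Pulling $\mathcal D$ back along $(x,a)\mapsto(x,a,0)$ shows that, up to a shift of the curving, $\mathcal G$ is isomorphic to the pullback of a gerbe on $U$. By (G1), a trivialization $\mathcal T$ exists. In the same way $\hat{\mathcal T}$ exists. Let $P$ be the resulting bundle.

We compute additively in the group of isomorphism classes of $\mathbb T$-bundles with connection over $U\times\mathbb T^{2n}$. The class $L:=P-\mathcal P$ has curvature $\hat B-B+\rho-\Omega$, which is split by (2.1). Consider the commuting idempotent maps
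$$r(x,a,\hat a):=(x,a,0),\qquad\hat r(x,a,\hat a):=(x,0,\hat a),$$
and put $L':=(1-r^*)(1-\hat r^*)L$.

The map $r^*$ fixes forms from $E$, and $\hat r^*$ fixes forms from $\hat E$. Hence $L'$ is flat. Moreover $r^*L'=\hat r^*L'=0$, and loops in the images of $r$ and $\hat r$ generate the fundamental group. So $L'$ has trivial holonomy, and $L'=0$. This means that
$$L=Q+\hat Q,\qquad Q:=r^*L,\quad\hat Q:=\hat r^*(1-r^*)L,$$
where $Q$ is pulled back from $E|_U$ and $\hat Q$ from $\hat E|_U$.

Using (G2), compose $\mathcal T$ with $Q$ and $\hat{\mathcal T}$ with $-\hat Q$. This replaces $P$ by $P-Q-\hat Q=\mathcal P$. ∎

### 3.3 Relation to Buscher rules

Let $U$ be a coordinate domain. We write tensors on $U\times\mathbb T^n$ as block matrices with a base, a mixed and a fibre block. Pairs $(g,B)$ and $(\hat g,\hat B)$ *obey the Buscher rules* if all four tensors are invariant, $B_{\rm fib}=\hat B_{\rm fib}=0$, and
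$$\begin{gathered}
\hat g_{\rm fib}=g_{\rm fib}^{-1},\qquad \hat g_{\rm mix}=B_{\rm mix}g_{\rm fib}^{-1},\qquad \hat B_{\rm mix}=g_{\rm mix}g_{\rm fib}^{-1},\\
\hat g_{\rm bas}=g_{\rm bas}-g_{\rm mix}g_{\rm fib}^{-1}g_{\rm mix}^{\rm tr}+B_{\rm mix}g_{\rm fib}^{-1}B_{\rm mix}^{\rm tr},\\
\hat B_{\rm bas}=B_{\rm bas}-B_{\rm mix}g_{\rm fib}^{-1}g_{\rm mix}^{\rm tr}+g_{\rm mix}g_{\rm fib}^{-1}B_{\rm mix}^{\rm tr}.
\end{gathered}$$
The following reformulation is due to Waldorf [Wa24, §3]. We include a proof, which also yields the invariance of $B$ and $\hat B$ and the vanishing of their fibre blocks.

**Lemma 3.4.** *Let $g,\hat g$ be invariant metrics and $B,\hat B$ arbitrary 2-forms on $U\times\mathbb T^n$. They obey the Buscher rules if and only if* (M) *holds and $\hat B-B+\rho=\Omega$.*

*Proof.* We have $g_{\rm fib}=h$, $g_{\rm mix}=A^{\rm tr}h$ and $g_{\rm bas}=g'+A^{\rm tr}hA$, and likewise for $\hat g$. Substituting successively, the five rules become
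$$\begin{gathered}\hat h=h^{-1},\qquad B_{\rm mix}=\hat A^{\rm tr},\qquad\hat B_{\rm mix}=A^{\rm tr},\\ \hat g'=g',\qquad\hat B_{\rm bas}=B_{\rm bas}-\hat A^{\rm tr}A+A^{\rm tr}\hat A.\end{gathered}$$
Thus the Buscher rules say that (M) holds and that, for some $b\in\Omega^2(U)$,
$$B-\hat A\wedge\theta=b=\hat B-A\wedge\hat\theta-A\wedge\hat A.$$
By Lemma 2.1, such a $b$ exists exactly when the two outer expressions agree on $U\times\mathbb T^{2n}$. By (2.1), this is the equation $\hat B-B+\rho=\Omega$. ∎

**Proposition 3.5.** *Theorem 1.1(1) and Theorem 1.2(a) hold.*

*Proof.* Taking curvatures in (P) gives $\hat B-B+\rho=\Omega$, so Lemma 3.4 gives the Buscher rules. Conversely, the Buscher rules give (M) and this equation. By (G2), $\mathcal P$ then defines an isomorphism $\mathcal I_B\to\mathcal I_{\hat B}\otimes\mathcal I_\rho$, which satisfies (P) with the identity trivializations. ∎

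### 3.4 Relation to topological T-duality

**Proposition 3.6.** *Forgetting connections turns a differential T-duality correspondence into a topological one.*

*Proof.* The gerbe underlying $\mathcal I_\rho$ is trivial, and (P) implies its version without connections. ∎

For the converse we need one fact about forms.

**Lemma 3.7.** *Let $\lambda\in\Omega^2(Z)$. If $\lambda$ is the sum of a split form and an exact form over a neighbourhood of each point of $X$, then it is such a sum globally.*

*Proof.* The form $d\lambda$ is locally split. By a partition of unity on $X$, it is split.

The torus $\mathbb T^{2n}$ acts on $Z$, and through its two factors on $E$ and $\hat E$. For $v\in\mathbb R^{2n}$, let $R_v$ be the action of $v$ and $\iota_v$ the contraction with its fundamental vector field. On each of the three manifolds define
$$\bar\alpha:=\int_{[0,1]^{2n}}R_v^*\alpha\,dv,\qquad\Lambda\alpha:=\int_{[0,1]^{2n}}\int_0^1R_{sv}^*\,\iota_v\alpha\,ds\,dv.$$
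Cartan's formula gives
$$\lambda=\bar\lambda-d\Lambda\lambda-\Lambda d\lambda.$$
The projections of $Z$ to $E$ and $\hat E$ are equivariant, so $\Lambda$ commutes with pullback along them. Hence $\Lambda d\lambda$ is split. It remains to show that $\bar\lambda$ is split.

Being invariant, $\bar\lambda$ is a polynomial in the components of $\omega$ and $\hat\omega$ with coefficients in $\Omega^*(X)$. It therefore equals a split form plus $\sum c_{\mu\nu}\,\omega_\mu\wedge\hat\omega_\nu$. Here $c_{\mu\nu}(x)$ is the mean of $\lambda(V_\mu,\hat V_\nu)$ over the fibre $Z_x$, where $V_\mu$ and $\hat V_\nu$ are the fundamental vector fields of the two factors.

Split forms vanish on $(V_\mu,\hat V_\nu)$. An exact form $d\alpha$ gives $V_\mu\alpha(\hat V_\nu)-\hat V_\nu\alpha(V_\mu)$, which has mean zero. By the hypothesis, $c_{\mu\nu}=0$. ∎

**Proposition 3.8.** *Let $\mathcal D:\mathcal G\to\hat{\mathcal G}$ be a topological T-duality correspondence, and let $\omega,\hat\omega$ be any connections on $E,\hat E$. There are connections on $\mathcal G$, $\hat{\mathcal G}$ and $\mathcal D$ that make it a differential T-duality correspondence.*

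*Proof.* By (G3), choose connections such that $\mathcal D:\mathcal G\to\hat{\mathcal G}\otimes\mathcal I_\sigma$ is connection-preserving for some $\sigma\in\Omega^2(Z)$.

Take $U$, $\mathcal T$ and $\hat{\mathcal T}$ as in the topological Poincaré condition. By (G3) again, $\mathcal T$ and $\hat{\mathcal T}$ can be made connection-preserving, with targets $\mathcal I_B$ and $\mathcal I_{\hat B}$. Then $P$ acquires a connection of curvature $\hat B+\sigma-B$. Since $P\cong\mathcal P$ as bundles, this curvature differs from $\Omega$ by an exact form. By (2.1), $\rho-\sigma$ is the sum of a split form and an exact form over $U$.

Lemma 3.7 now gives
$$\rho-\sigma=\beta-\hat\beta+d\alpha,\qquad\beta\in\Omega^2(E),\quad\hat\beta\in\Omega^2(\hat E),\quad\alpha\in\Omega^1(Z).$$
Add $\beta$ to the curving of $\mathcal G$, add $\hat\beta$ to that of $\hat{\mathcal G}$, and add $\alpha$ to the connection of $\mathcal D$. This replaces $\sigma$ by $\rho$. Condition (P) holds by Proposition 3.3. ∎

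### 3.5 Relation to T-duality with H-flux

Let $H$ and $\hat H$ be closed 3-forms with integral periods on $E$ and $\hat E$. Following [BEM04, CG10], $(E,H)$ and $(\hat E,\hat H)$ are *T-dual* if $H-\hat H$ has a $\mathbb T^{2n}$-invariant primitive on $Z$ that pairs the two vertical subspaces non-degenerately.

**Proposition 3.9.** *The curvatures of the gerbes in a correspondence are T-dual. Moreover, there is a form $K\in\Omega^3(X)$ with*
$$\omega\wedge\hat F-H=K=F\wedge\hat\omega-\hat H. \tag{3.1}$$

*Proof.* By (G1), $H-\hat H=d\rho$. The form $\rho$ is invariant, and $\rho(V_\mu,\hat V_\nu)=-\delta_{\mu\nu}$. Since $d\rho=\omega\wedge\hat F-F\wedge\hat\omega$, Lemma 2.1 gives (3.1). ∎

## 4 Differential T-duality

In this section we prove that correspondences and Kahle–Valentino pairs are equivalent. We fix a good open cover $\{U_i\}$ of $X$.

### 4.1 T-duality pairs

**Definition 4.1.** A *differential T-duality pair* consists of cocycles $\xi,\hat\xi\in C^2(X)^n$ and a cochain $\tau\in C^3(X)$ with $\partial\tau=\xi\hat\xi$. Two pairs are *equivalent* if there are flat $\eta,\hat\eta\in C^1(X)^n$ with
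$$\xi'=\xi+\partial\eta,\qquad\hat\xi'=\hat\xi+\partial\hat\eta,\qquad\tau'\equiv\tau+\eta\hat\xi+\xi'\hat\eta.$$

This is the notion of [KV14] in the Deligne model, with the equivalence relation of [Wa24, §6.3]. In the language used there, $\underline K-\tau$ with $K=\mathrm{curv}(\tau)$ is the geometric trivialization $\xi\cup\hat\xi\to\mathcal I_K$, and $\eta\hat\xi+\xi'\hat\eta$ is the cup product of the morphisms $\eta$ and $\hat\eta$.

We recall how $\xi$ encodes a bundle with connection $(E,\omega)$. Choose sections $s_i$ over $U_i$ and functions $a_{ij}:U_i\cap U_j\to\mathbb R^n$ with $s_i=s_j\cdot a_{ij}$. Put $A_i:=s_i^*\omega$, so that $\delta A=-da$. Then
$$\xi:=(\delta a,\ A-a,\ F)$$
is a cocycle. By gluing, every cocycle in $C^2(X)^n$ has this form.

We give $E$ the good cover $\coprod U_i\times\mathbb R^n\to E$, $(x,t)\mapsto s_i(x)\cdot t$. On this cover $\omega=A+dt$, and $a-\delta t$ is an integral Čech cochain. Hence
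$$\varepsilon:=(a-\delta t,\ t,\ \omega)\in C^1(E)^n\qquad\text{satisfies}\qquad\partial\varepsilon=\xi,\quad\mathrm{curv}(\varepsilon)=\omega. \tag{4.1}$$

Suppose the same choices are made for $(E',\omega')$. A connection-preserving isomorphism $f:E\to E'$ is given by $f(s_i)=s_i'\cdot b_i$, for functions $b_i:U_i\to\mathbb R^n$ such that $a'-a-\delta b$ is integral and $A'=A-db$. Such families $b$ correspond exactly to flat cochains $\eta$ with $\xi'=\xi+\partial\eta$, via $\eta=(a'-a-\delta b,\,b,\,0)$. If we lift $f$ to the covers by $t\mapsto t+b_i(x)$, then
$$f^*\varepsilon'=\varepsilon+\eta. \tag{4.2}$$

### 4.2 Correspondences and the join

Fix $(E,\omega)$ and $(\hat E,\hat\omega)$ with choices as above, and cover $Z$ by $\coprod U_i\times\mathbb R^{2n}$. The covers of $Z$, $E$, $\hat E$ and $X$ form a commutative square. We define a complex
$$N^k:=C^k(E)\oplus C^k(\hat E)\oplus C^{k-1}(Z),\qquad\partial(x,\hat x,u):=(\partial x,\ \partial\hat x,\ x-\hat x-\partial u),$$
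and a chain map
$$\pi^*:C(X)\to N,\qquad y\mapsto(y,y,0).$$
Let $N_0$ be the subcomplex of triples of flat cochains. We use the symbol $\equiv$ in $N$ as before.

A *correspondence cocycle* is a cocycle $\Gamma=(G,\hat G,u)\in N^3$ with $\mathrm{curv}(u)=\rho$. For such a cocycle, $\underline\rho-u$ is flat and
$$\partial(\underline\rho-u)=(\hat G+\partial\underline\rho)-G.$$
By (C2), $\Gamma$ therefore defines a correspondence, and up to equivalence every correspondence on the given bundles arises in this way.

Also by (C2), $\Gamma$ and $\Gamma'$ admit an equivalence with $f=\mathrm{id}$ and $\hat f=\mathrm{id}$ exactly when $\Gamma\equiv\Gamma'$. The three components of a flat primitive of $\Gamma'-\Gamma$ are $\mathcal A$, $\hat{\mathcal A}$ and the 2-isomorphism.

**Lemma 4.2.** *The map $\pi^*:C_0(X)\to N_0$ is bijective on $H^3$ and injective on $H^4$.*

*Proof.* Let $J:=E\cup(Z\times[0,1])\cup\hat E$ be the double mapping cylinder of $E\leftarrow Z\to\hat E$. By (C1), $N_0$ is quasi-isomorphic to the shifted Mayer–Vietoris complex of $J$, compatibly with pullback from $X$. So the map induced on $H^k$ is the pullback
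$$H^{k-1}(X;\mathbb T)\to H^{k-1}(J;\mathbb T).$$
The projection $J\to X$ is a fibre bundle with fibre $\mathbb T^n*\mathbb T^n\simeq\Sigma(\mathbb T^n\wedge\mathbb T^n)$. This suspension has no cells in dimensions 1 and 2, so it is 2-connected. Hence $J\to X$ is 3-connected, and the pullback is bijective in degree 2 and injective in degree 3. ∎

### 4.3 Equivalence between pairs and correspondences

Following [KV14], we consider
$$\Theta:=(\varepsilon\hat\xi,\ \xi\hat\varepsilon,\ -\varepsilon\hat\varepsilon)\in N^3.$$
By (4.1) and the Leibniz rule,
$$\partial\Theta=\pi^*(\xi\hat\xi),\qquad\mathrm{curv}(\Theta)=(\omega\wedge\hat F,\ F\wedge\hat\omega,\ \rho). \tag{4.3}$$
Thus $\Theta-\pi^*\tau$ is a correspondence cocycle whenever $\partial\tau=\xi\hat\xi$.

**Proposition 4.3.** *For every correspondence cocycle $\Gamma$ there is a cochain $\tau\in C^3(X)$ with $\partial\tau=\xi\hat\xi$ and $\Gamma\equiv\Theta-\pi^*\tau$. It is unique up to $\equiv$.*

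*Proof.* Let $K$ be the form in (3.1). By (4.3), the cochain
$$w:=\Theta-\Gamma-\pi^*\underline K$$
is flat, and $\partial w=\pi^*(\xi\hat\xi-\partial\underline K)$. So $\xi\hat\xi-\partial\underline K$ is a flat cocycle whose class vanishes in $H^4(N_0)$. By Lemma 4.2, it equals $\partial\tau_1$ for a flat $\tau_1$.

Now $w-\pi^*\tau_1$ is a cocycle in $N_0^3$. By Lemma 4.2 again, $w-\pi^*\tau_1\equiv\pi^*\tau_2$ for a flat cocycle $\tau_2$. Then $\tau:=\underline K+\tau_1+\tau_2$ has the required properties.

If $\tau'$ is a second solution, then $\pi^*(\tau-\tau')\equiv0$. Hence $\tau-\tau'$ is a flat cocycle, and injectivity on $H^3$ gives $\tau\equiv\tau'$. ∎

It remains to let the bundles vary.

**Proposition 4.4.** *The assignment $(\xi,\hat\xi,\tau)\mapsto\Theta-\pi^*\tau$ induces a bijection from equivalence classes of differential T-duality pairs to equivalence classes of differential T-duality correspondences. It preserves the underlying bundles with connection.*

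*Proof.* The resulting correspondences satisfy (P) by Proposition 3.3. By Proposition 4.3, every correspondence is obtained up to equivalence.

Consider two pairs, realized on bundles $E,\hat E$ and $E',\hat E'$. Let $f,\hat f$ be connection-preserving bundle isomorphisms, with associated cochains $\eta,\hat\eta$. We pull all primed data back along $f$ and $\hat f$. By (4.2), we then have $\varepsilon'=\varepsilon+\eta$ and $\hat\varepsilon'=\hat\varepsilon+\hat\eta$. The Leibniz rule gives
$$\Theta'=\Theta+\pi^*(\eta\hat\xi+\xi'\hat\eta)+\partial(-\varepsilon'\hat\eta,\ \eta\hat\varepsilon,\ 0).$$
The last triple is flat, so
$$\Theta'-\pi^*\tau'\equiv\Theta-\pi^*(\tau'-\eta\hat\xi-\xi'\hat\eta).$$
The isomorphisms $f,\hat f$ extend to an equivalence of correspondences exactly when this cocycle is $\equiv\Theta-\pi^*\tau$. By the uniqueness in Proposition 4.3, that happens exactly when
$$\tau'\equiv\tau+\eta\hat\xi+\xi'\hat\eta.$$
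All $\eta,\hat\eta$ as in Definition 4.1 come from some $f,\hat f$. Hence two pairs are equivalent if and only if their correspondences are, and the map is well defined and injective. ∎

This proves Theorem 1.1(4) and completes the proof of Theorem 1.2.

**Remark 4.5.** The cocycles of [KS22] and [Wa24, §6.2] reappear when a pair is written in components. Put $m:=-\delta a$ and $\tau=(q,\,R-\varphi+c,\,K)$, where $R,\varphi,c$ have Čech degrees $0,1,2$. The middle component of $\partial\tau=\xi\hat\xi$ reads
$$K=dR+A\wedge\hat F,\qquad\delta R=a\hat F-d\varphi,\qquad\delta\varphi=dc-m\hat A,\qquad\delta c=-m\hat a-q.$$
With $c$ taken modulo $\mathbb Z$, these are the curvature formula and the conditions for an adjusted differential cocycle with values in the T-duality 2-group.

## References

[Ba15] D. Baraglia, *Topological T-duality for torus bundles with monodromy*, Rev. Math. Phys. 27 (2015). arXiv:1201.1731.

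[BEM04] P. Bouwknegt, J. Evslin, V. Mathai, *T-duality: topology change from H-flux*, Commun. Math. Phys. 249 (2004).

[Br93] J.-L. Brylinski, *Loop Spaces, Characteristic Classes and Geometric Quantization*, Birkhäuser, 1993.

[BRS06] U. Bunke, P. Rumpf, T. Schick, *The topology of T-duality for $T^n$-bundles*, Rev. Math. Phys. 18 (2006). arXiv:math/0501487.

[BS05] U. Bunke, T. Schick, *On the topology of T-duality*, Rev. Math. Phys. 17 (2005). arXiv:math/0405132.

[BT82] R. Bott, L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[Bu87] T. H. Buscher, *A symmetry of the string background field equations*, Phys. Lett. B 194 (1987).

[CG10] G. R. Cavalcanti, M. Gualtieri, *Generalized complex geometry and T-duality*, CRM Proc. Lecture Notes 50 (2010).

[DI04] D. Dugger, D. C. Isaksen, *Topological hypercovers and $\mathbb A^1$-realizations*, Math. Z. 246 (2004).

[DS21] T. Dove, T. Schick, *A new approach to topological T-duality for principal torus bundles*. arXiv:2104.05984.

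[GPR94] A. Giveon, M. Porrati, E. Rabinovici, *Target space duality in string theory*, Phys. Rep. 244 (1994).

[GST26] G. Gagliardo, C. Saemann, R. Tellez-Dominguez, *Differential $T_2$-duality and spans of principal 3-bundles with connections*. arXiv:2610.12383.

[HS05] M. J. Hopkins, I. M. Singer, *Quadratic functions in geometry, topology, and M-theory*, J. Differential Geom. 70 (2005).

[KS22] H. Kim, C. Saemann, *Non-geometric T-duality as higher groupoid bundles with connections*. arXiv:2204.01783.

[KV14] A. Kahle, A. Valentino, *T-duality and differential K-theory*, Commun. Contemp. Math. 16 (2014). arXiv:0912.2516.

[MS00] M. K. Murray, D. Stevenson, *Bundle gerbes: stable isomorphism and local theory*, J. London Math. Soc. 62 (2000).

[Mu96] M. K. Murray, *Bundle gerbes*, J. London Math. Soc. 54 (1996).

[NS11] T. Nikolaus, C. Schweigert, *Equivariance in higher geometry*, Adv. Math. 226 (2011).

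[NW20] T. Nikolaus, K. Waldorf, *Higher geometry for non-geometric T-duals*, Commun. Math. Phys. 374 (2020). arXiv:1804.00677.

[Wa07] K. Waldorf, *More morphisms between bundle gerbes*, Theory Appl. Categ. 18 (2007).

[Wa24] K. Waldorf, *Geometric T-duality: Buscher rules in general topology*, Ann. Henri Poincaré 25 (2024), 1285–1358. arXiv:2207.11799.
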